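# The decay rate of the partition function of directed polymers on percolation clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nitzschner proved that the normalized partition function $W_n$ of the directed polymer on a supercritical percolation cluster tends to zero at every inverse temperature $\beta>0$. We determine the rate at high temperature. For $d\ge3$ and small $\beta$, $-\log W_n$ is of exact order $n/\log n$, with a prefactor $\exp(-\Theta(\beta^{-2}))$. The decay is at least this fast for every $\beta>0$, and is faster by a power of $\log n$ above the $L^2$ threshold of $\mathbb Z^d$. We also show that the free energy exists and does not depend on the percolation parameter. It vanishes throughout the weak disorder phase of $\mathbb Z^d$, and for $d=2$ it is negative for every $\beta>0$.

## 1. Introduction

Let $d\ge2$ and $p\in(p_c(d),1)$. Let $\mathbb Q$ be Bernoulli bond percolation on $\mathbb Z^d$, let $\mathcal C$ be its infinite cluster, and put $\mathbb Q_0=\mathbb Q(\,\cdot\mid 0\in\mathcal C)$. Under $\mathbb P$, let $\omega(i,x)$, $i\ge1$, $x\in\mathbb Z^d$, be i.i.d. with mean $0$ and variance $1$. As in [N], assume that $\Lambda(\beta)=\log\mathbb Ee^{\beta\omega}$ is finite for all $\beta\ge-a_0$, for some $a_0>0$. Put

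$$\xi(i,x)=e^{\beta\omega(i,x)-\Lambda(\beta)},\qquad \sigma^2=\operatorname{Var}\xi,\qquad W_n=\mathrm E_0\prod_{i=1}^n\xi(i,X_i),$$

where $X$ is simple random walk on $\mathcal C$. "Almost surely" refers to $\mathbb Q_0\otimes\mathbb P$.

*Strong disorder* means $W_n\to0$, and *very strong disorder* means that the decay is exponential. The corresponding thresholds are $\beta_c\le\bar\beta_c$; see [CSZ, Propositions 1.2 and 1.8]. Let $u_j$ be the probability that simple random walk on $\mathbb Z^d$ is at its starting point at time $2j$. The $L^2$ threshold of the full lattice is

$$\beta_2=\sup\Big\{\beta\ge0:\ \sigma^2\sum_{j\ge1}u_j\le1\Big\},$$

with $\beta_2=0$ for $d=2$.

### Previous results

Cosco, Seroussi and Zeitouni [CSZ] proved $\beta_c=0$ for $d=2$, and Nitzschner [N] proved it for $d\ge3$. The strongest later results I know are those of Cottini and Nitzschner [CN], for $d\ge3$. For environments unbounded above, they show that $\bar\beta_c$ is deterministic and that $\bar\beta_c\ge\beta_2$. They ask how fast $W_n$ decays for $0<\beta<\bar\beta_c$, and prove that in this range

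$$\frac{(\log n)^{\gamma}}{n}\log W_n\to-\infty \tag{1.1}$$

for some unspecified $\gamma=\gamma(p)>0$, which they do not expect to be sharp.

On the full lattice $\beta_c=\bar\beta_c$. This common value is $0$ for $d=2$ by Lacoin [L], and the equality for $d\ge3$ is due to Junk and Lacoin [JL1, JL2].

### New results

Let $\kappa_-$ and $\kappa_+$ be the $\liminf$ and $\limsup$ of $-\frac{\log n}{n}\log W_n$.

**Theorem 1.** *For each fixed $\beta>0$, the following hold almost surely.*

*(a) If $d\ge2$, then $\kappa_->0$.*

*(b) If $d\ge3$, there is $\beta_0>0$, independent of $p$, such that*

$$0<\kappa_-\le\kappa_+<\infty\qquad\text{for }0<\beta\le\beta_0 .$$

*Moreover, there are $c,C>0$, depending only on $d$, $p$ and the law of $\omega$, such that for all sufficiently small $\beta$,*

$$e^{-C/\beta^2}\le\kappa_-\le\kappa_+\le e^{-c/\beta^2}.$$

*(c) If $d\ge2$ and $\beta>\beta_2$, there is $\varepsilon>0$ such that $\log W_n\le-n/(\log n)^{1-\varepsilon}$ for all large $n$.*

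Thus (1.1) holds for every $\gamma>1$ and every $\beta>0$. For $d\ge3$ and $\beta\le\beta_0$ it fails for $\gamma=1$.

Let $\mathcal G$ be the set of infinite connected subgraphs of $\mathbb Z^d$, not necessarily induced, and let $\mathcal G_0$ be the set of those containing $0$. Let $F_m$ be the largest value of $\mathbb E\log W_m$ when $\mathcal C$ is replaced by a graph in $\mathcal G_0$. Only finitely many values occur.

**Theorem 2.** *Let $d\ge2$ and $\beta>0$.*

*(a) The limit $F(\beta)=\lim_m F_m/m$ exists, and $\frac1n\log W_n\to F(\beta)$ almost surely. In particular, the free energy and $\bar\beta_c$ do not depend on $p\in(p_c(d),1)$, and $\bar\beta_c\ge\beta_c(\mathbb Z^d)$.*

*(b) If $F(\beta)=0$, equivalently $\beta\le\bar\beta_c$, then almost surely $\log W_n\ge-Cn/(\log n)^{2/d}$ for all large $n$.*

*(c) If $d=2$, then $F(\beta)<0$. Very strong disorder therefore holds at every $\beta>0$ on $\mathcal C$, and uniformly on all infinite connected subgraphs of $\mathbb Z^2$.*

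For $d\ge3$ and, for example, Gaussian disorder, one has $\beta_c(\mathbb Z^d)>\beta_2$; see [JL2, Section 2.1] for references. Theorem 2(a) then strictly improves the bound of [CN]. Together with Theorem 1, it shows that the order of $\log W_n$ changes inside the subexponential phase. I do not prove that $\kappa_-=\kappa_+$, and I do not determine the exact order for $\beta_0<\beta\le\bar\beta_c$.

### Method

The order $n/\log n$ comes from *pockets*: regions of volume about $\log n$ attached to the cluster by a single edge. Staying in a pocket costs about $1/\log n$ per step, and so does the disorder inside it. Conversely, a polymer spread over many more than $\log n$ sites soon meets a pipe of length about $\beta^{-2}$, which is much more costly. This follows from an isoperimetric inequality for sets containing no pipe.

The use of pipes comes from [CSZ, N], and the idea of steering the polymer into a favourable region from [CSZ, CN]. We also use the fractional moment criterion of [CV], and test events for the size-biased environment as in [JL1, JL2].

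## 2. Estimates on general subgraphs

Fix $b\ge1$ and let $0<\beta\le b$. Unless stated otherwise, $c,C>0$ depend only on $d,p,b$ and the law of $\omega$. The meaning of "large $n$" may also depend on $\beta$. Note that $c\beta^2\le\sigma^2\le C\beta^2$ and $\mathbb E(\xi-1)^4\le C\sigma^2$.

Let $B(x,r)$ be the $\ell^\infty$ ball in $\mathbb Z^d$. For $G\in\mathcal G$, write $d_G$ for the graph distance and $\mu(x)\in[1,2d]$ for the degree. Write $\partial S$ for the set of edges of $G$ with exactly one endpoint in $S$. The transition operator $P$ and the killed operators $P_U=1_UP1_U$ are self-adjoint contractions of $\ell^2(\mu)$. The Dirichlet form is

$$\mathcal E(\phi)=\langle\phi,(1-P)\phi\rangle_\mu=\sum_{\{x,y\}\in E(G)}(\phi(x)-\phi(y))^2 .$$

If $\phi\ne0$ is supported in $U$ and $k$ is even, the spectral theorem and Jensen's inequality give

$$\langle\phi,P_U^k\phi\rangle_\mu\ge\big(1-\mathcal E(\phi)/\|\phi\|_\mu^2\big)^k\,\|\phi\|_\mu^2. \tag{2.1}$$

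Define

$$W_n^U(x)=\mathrm E_x\Big[\prod_{i=1}^n\xi(i,X_i);\ X_0,\dots,X_n\in U\Big],$$

and define $W_n^U(x,y)$ by also requiring $X_n=y$. We omit $U$ when there is no constraint. For a probability vector $\nu$, put $W_n^U(\nu)=\sum_x\nu(x)W_n^U(x)$ and $|\nu|^2=\sum_x\nu(x)^2$. A *partition function of length $n$* is any $W_n^U(x)$ or $W_n^U(x,y)$ that is not identically zero.

**Lemma 2.1.** *The following hold for every $G\in\mathcal G_0$.*

*(i) If $W$ is a partition function of length $n$ and $|\theta|\le c$, then $\mathbb EW^\theta\le\exp(\theta\,\mathbb E\log W+C\theta^2n)$.*

*(ii) For $0<\theta<1$ and $m\ge1$,*

$$\mathbb EW_n(0)^\theta\le\Big((2m+1)^d\max_{z\in G\cap B(0,n)}\mathbb EW_m(z)^\theta\Big)^{\lfloor n/m\rfloor}.$$

*(iii) $\mathbb E\log W_n(0)\ge\mathbb E\log W_n(x)-C\,d_G(0,x)$.*

*(iv) $\mathbb E\log W_n^U(x)\ge\lceil n/m\rceil\big(\mathbb E\log W_m^U(x,y)-\log(2d)\big)$.*

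*Proof.* (i) This is the usual martingale argument; see [LW]. Let $W^{(j)}$ be $W$ with the weights at time $j$ replaced by $1$. Then

$$Y_j:=\log(W/W^{(j)})=\log\sum_y\alpha_y\xi(j,y)$$

for a probability vector $\alpha$ that depends only on the other times. Take $u=\min(1,a_0/b)$. Conditionally on the other times, Jensen's inequality bounds the mean of $e^{u|Y_j|}$ by $1+\mathbb E\xi^{-u}\le C$.

Let $\mathcal F_j$ be generated by the environment up to time $j$. The martingale increments of $\log W$ are $D_j=\mathbb E[Y_j|\mathcal F_j]-\mathbb E[Y_j|\mathcal F_{j-1}]$, so $\mathbb E[e^{u|D_j|}|\mathcal F_{j-1}]\le C$. Hence $\mathbb E[e^{\theta D_j}|\mathcal F_{j-1}]\le e^{C\theta^2}$ for $|\theta|\le u/2$, and (i) follows.

(ii) Decompose according to the positions at times $m,2m,\dots$, and use $(\sum a_i)^\theta\le\sum a_i^\theta$ and independence. The last incomplete block has $\theta$-th moment at most $1$.

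(iii) By Jensen's inequality, $\mathbb E\log W_n^U(x)$ is nonincreasing in $n$. Bound $W_{n+d_G(0,x)}(0)$ below by first following a geodesic to $x$. Each such step costs at most $\Lambda(\beta)+\log(2d)$ in expectation.

(iv) Reverse the paths, and reverse the environment at times $1,\dots,m-1$. This gives

$$\mathbb E\log W_m^U(y,x)=\mathbb E\log W_m^U(x,y)+\log(\mu(x)/\mu(y)).$$

Now concatenate $\lceil n/m\rceil$ trips between $x$ and $y$ and use monotonicity in $n$. ∎

Taking $\theta=\pm n^{-1/2}$ in (i) and applying Borel–Cantelli gives

$$\log W_n-\mathbb E\log W_n=O(n^{2/3})\quad\text{almost surely.} \tag{2.2}$$

It therefore suffices to estimate $\mathbb E\log W_n$.

**Lemma 2.2.** *Let $U\subset G$ be finite and $\lambda>0$. Suppose that for every probability vector $\nu$ on $U$ there is an integer $t\in[1,t_*]$ with $\mathbb E\sqrt{W_t(\nu)}\le e^{-\lambda t}$. Then $\mathbb E\sqrt{W_n^U(\nu)}\le e^{-\lambda(n-t_*)}$ for all $n$ and all such $\nu$.*

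*Proof.* This is trivial for $n\le t_*$. Otherwise, take the $t$ associated with $\nu$ and write $W_n^U(\nu)=W_t^U(\nu)\,\widetilde W_{n-t}^U(\nu')$. Here $\nu'$ is an $\mathcal F_t$-measurable probability vector on $U$, and $\widetilde W$ uses the environment after time $t$. Condition on $\mathcal F_t$ and use induction on $n$. ∎

Let $W\ge0$ have mean $1$, variance $v$ and fourth central moment $v_4$. Since $(1+\sqrt W)^2\le5+(W-1)^2$, Cauchy–Schwarz gives

$$2(1-\mathbb E\sqrt W)=\mathbb E(\sqrt W-1)^2=\mathbb E\frac{(W-1)^2}{(1+\sqrt W)^2}\ge\frac{v^2}{5v+v_4}. \tag{2.3}$$

For independent centred variables $Y_x$, expanding the fourth power gives

$$\mathbb E\Big(\sum_x\alpha_xY_x\Big)^4\le3\Big(\sum_x\alpha_x^2\Big)^2\max_x\mathbb EY_x^4. \tag{2.4}$$

For $W=W_1(\nu)$ we have $v=\sigma^2|\nu P|^2\ge\sigma^2|\nu|^2/(2d)$, and $v_4\le Cv$ by (2.4). We obtain a one-step bound of the kind used in [CSY]:

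$$\mathbb E\sqrt{W_1(\nu)}\le\exp(-c\beta^2|\nu|^2). \tag{2.5}$$

The next proposition reverses Jensen's inequality, with a constant independent of the length. For Gaussian disorder it follows from a convexity theorem of Chen [Ch]. Our proof for general disorder uses a sequential coupling in the style of Marton [M].

**Proposition 2.3.** *Every partition function $W$ satisfies $\mathbb E\log W\ge C\log\mathbb E\sqrt W$.*

*Proof.* View $W$ as a function of the finitely many variables $\omega_1,\dots,\omega_k$ on which it depends. Then $\log W$ is convex on $\mathbb R^k$. As a function of one coordinate $s$, $W$ has the form $a+a'e^{\beta s}$ with $a,a'\ge0$.

Put $Z=\mathbb E\sqrt W\le1$. Let $S=(S_1,\dots,S_k)$ have density $\sqrt W/Z$ with respect to $\mathbb P$, and write $\mathbf E$ for expectation on its probability space. The relative entropy of its law is $\mathcal H=\frac12\mathbf E\log W(S)-\log Z\ge0$. By Jensen's inequality, $\frac12\mathbf E\log W(S)\le\log(\mathbb EW/Z)\le-\log Z$. Thus

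$$\mathbf E\log W(S)\ge2\log Z,\qquad\mathcal H\le-2\log Z. \tag{2.6}$$

Let $\eta$ be the law of $\omega$. Given $S_1,\dots,S_{i-1}$, the variable $S_i$ has a density $h=h_i$ with respect to $\eta$, where

$$h(s)\propto\mathbb E\sqrt{W(S_1,\dots,S_{i-1},s,\omega_{i+1},\dots,\omega_k)},\qquad s\in\mathbb R.$$

Differentiating gives

$$\mathbf E[\partial_i\log W(S)\mid S_1,\dots,S_i]=2h'(S_i)/h(S_i). \tag{2.7}$$

The derivative $g$ of $s\mapsto(a+a'e^{\beta s})^{1/2}$ satisfies $g\ge0$ and $0\le g'\le\beta g$. Hence, with $\alpha=h'(0)$,

$$\alpha e^{-bs_-}\le h'(s)\le\alpha e^{bs_+}. \tag{2.8}$$

Let $\omega,\omega'$ be independent with law $\eta$. The lower bound in (2.8) gives

$$\delta:=\tfrac12\mathbb E|h(\omega)-1|\ge\tfrac14\mathbb E|h(\omega)-h(\omega')|\ge c\alpha .$$

Given $S$, construct $S_1',\dots,S_k'$ independently as follows. Put $S_i'=S_i$ with probability $\min(1,1/h(S_i))$, and otherwise sample $S_i'$ from $\delta^{-1}(1-h)_+\,d\eta$. If $\delta=0$, simply put $S_i'=S_i$. Given $(S_j,S_j')_{j<i}$, the law of $S_i'$ is $\eta$. So $S'$ has law $\eta^{\otimes k}$.

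If $h(s)>1>h(s')$, then $s>s'$, and both $h(s)-1$ and $1-h(s')$ are at most $\alpha e^{bs_+}(s-s')$. Therefore, when $\delta>0$,

$$\begin{aligned}
\mathbf E\Big[\frac{h'(S_i)}{h(S_i)}(S_i-S_i')\,\Big|\,S_1,\dots,S_{i-1}\Big]
&=\frac1\delta\,\mathbb E\Big[\frac{h'(\omega)}{h(\omega)}(\omega-\omega')(h(\omega)-1)_+(1-h(\omega'))_+\Big]\\
&\le\frac{\alpha^3}{\delta}\,\mathbb E\big[e^{3b\omega_+}|\omega-\omega'|^3\big]\le C\delta^2\le C\int h\log h\,d\eta .
\end{aligned}$$

The last step is Pinsker's inequality. When $\delta=0$ the left side vanishes.

By convexity, $\log W(S)-\log W(S')\le\sum_i\partial_i\log W(S)\,(S_i-S_i')$. Given $S_1,\dots,S_i$, the variable $S_i'$ is independent of the remaining coordinates of $S$. So (2.7), the last display and the chain rule for entropy give

$$\mathbf E\log W(S)-\mathbb E\log W\le C\mathcal H.$$

Now apply (2.6). ∎

## 3. Traps

Call $y\in G$ a *$(T,q,\epsilon)$-trap* if there is a set $U_y$ with

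$$\mathbb EW_T^{U_y}(y)\ge q,\qquad\mathbb E\sqrt{W_T^{U_y}(y)}\le\epsilon .$$

**Proposition 3.1.** *Let $G\in\mathcal G$, $z\in G$ and $m\in\mathbb N$, and put $\Delta=2d(4m+1)^d$. Let $\mathcal T$ be a set of $(T,q,\epsilon)$-traps, and let $D=(G\cap B(z,2m))\setminus\mathcal T$. Suppose that $0<N\le\Delta$, $R\ge1$, and*

$$\mu(S)\le N+R|\partial S|\quad\text{for all }S\subset D. \tag{3.1}$$

*Suppose also that*

$$t:=\lceil16R^2\log(\Delta/N)\rceil\le m,\qquad m\Delta\epsilon\le q^{3/2}/32. \tag{3.2}$$

*Then every probability vector $\nu$ on $G\cap B(z,m)$ with $|\nu|^2\le1/(8N)$ satisfies*

$$\mathbb E\sqrt{W_{t+T}(\nu)}\le1-q/32.$$

*Proof. Step 1: the walk hits a trap.* Let $0\le\phi\le1$ be supported in $D$. As in Cheeger's inequality, apply (3.1) to the level sets of $\phi^2$ and integrate:

$$\|\phi\|_\mu^2\le N+R\sum_{\{x,y\}\in E(G)}|\phi(x)^2-\phi(y)^2|\le N+R\sqrt{2\mathcal E(\phi)}\,\|\phi\|_\mu .$$

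Thus $\|\phi\|_\mu^2\ge2N$ implies $\mathcal E(\phi)\ge\|\phi\|_\mu^2/(8R^2)$.

On $\ell^2(D,\mu)$, the operator $\bar P=(1+P_D)/2$ has spectrum in $[0,1]$. So the functions $\phi_j=\bar P^j1_D$, which take values in $[0,1]$, satisfy

$$\|\phi_{j+1}\|_\mu^2\le\langle\phi_j,\bar P\phi_j\rangle_\mu=\|\phi_j\|_\mu^2-\tfrac12\mathcal E(\phi_j).$$

The squared norm is initially at most $\Delta$ and is nonincreasing. While it exceeds $2N$, it shrinks by a factor $1-1/(16R^2)$ at each step. Hence $\|\phi_t\|_\mu^2\le2N$.

The function $\phi_t$ is an average of the functions $P_D^j1_D$, $j\le t$, which decrease in $j$. So $P_D^t1_D\le\phi_t$. A walk started from $\nu$ cannot leave $B(z,2m)$ in $t$ steps. The hitting time $\tau$ of $\mathcal T$ therefore satisfies

$$\mathrm P_\nu(\tau>t)\le\sum_x\nu(x)\phi_t(x)\le|\nu|\sqrt{2N}\le\tfrac12 .$$

*Step 2: a test event.* For $0\le j\le t$ and $y\in\mathcal T\cap B(z,2m)$, let $Y_{j,y}$ be $W_T^{U_y}(y)$ computed in the environment at times $j+1,\dots,j+T$. Let $A$ be the event that some $Y_{j,y}$ is at least $q/2$. By Markov's inequality and (3.2),

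$$\mathbb P(A)\le m\Delta\epsilon\sqrt{2/q}\le q/16.$$

Write $W=W_{t+T}(\nu)$ and decompose the paths according to $(\tau,X_\tau)=(j,y)$. Keep only the paths that then stay in $U_y$ for $T$ steps, and replace $A$ by $\{Y_{j,y}\ge q/2\}$. The weights at all other times integrate to $1$, so

$$\mathbb E[W1_A]\ge\sum_{j,y}\mathrm P_\nu(\tau=j,X_j=y)\,\mathbb E[Y_{j,y};Y_{j,y}\ge q/2]\ge\frac12\cdot\frac q2 .$$

The triangle inequality in $L^2(A,\mathbb P)$ now gives

$$2(1-\mathbb E\sqrt W)\ge\mathbb E[(\sqrt W-1)^2;A]\ge\big(\sqrt{q/4}-\sqrt{q/16}\big)^2=q/16.\qquad∎$$

## 4. Above the $L^2$ threshold

In this section $\beta>\beta_2$, and constants may depend on $\beta$. We first show that the second moment grows exponentially, uniformly over all subgraphs.

**Lemma 4.1.** *There are $c,t_0>0$ such that $\operatorname{Var}W_t(x)\ge e^{ct}$ for all $G\in\mathcal G$, $x\in G$ and $t\ge t_0$.*

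*Proof.* Choose $\delta\in(0,1)$ and then $J$ such that

$$\sigma^2\sum_{j\ge1}(1-\delta)^{3j}u_j\ge1+2\delta,\qquad\sigma^2\sum_{j>J}(1-\delta)^j\le\delta .$$

The graph balls $H_r$ around $x$ satisfy $\mu(H_{r+1})\ge\mu(H_r)+|\partial H_r|$ and $\mu(H_r)\le2d(2r+1)^d$. So some $H=H_r$ with $r\le r_0(\delta,d)$ has $|\partial H|\le\delta\mu(H)$.

For $v\in\mathbb Z^d$ put

$$q_j(v)=\mu(H)^{-1}\sum_{y\in H}\mu(y)P_H^j(y,y+v).$$

Its Fourier transform is $\hat q_j(k)=\langle f_k,P_H^jf_k\rangle_\mu$, where $f_k(y)=\mu(H)^{-1/2}e^{ik\cdot y}1_H(y)$ is a unit vector. Thus $\hat q_j(k)=\int s^j\varrho_k(ds)$ for a probability measure $\varrho_k$ on $[-1,1]$. By Jensen's inequality,

$$\sum_{j\ge0}(1-\delta)^j\hat q_j(k)^2=\iint\frac{\varrho_k(ds)\varrho_k(ds')}{1-(1-\delta)ss'}\ge\sum_{j\ge0}(1-\delta)^j\hat q_1(k)^{2j}.$$

Here $\hat q_1(k)=\sum_ia_i\cos k_i$, with $\sum_ia_i=1-|\partial H|/\mu(H)\ge1-\delta$. The average of $(\sum_ia_i\cos k_i)^{2j}$ over the torus is convex and symmetric in $(a_i)$. It is therefore at least $(\sum_ia_i)^{2j}u_j$. Parseval's identity and $\sum_vq_j(v)^2\le1$ now give

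$$\sigma^2\sum_{j=1}^J\sum_vq_j(v)^2\ge1+\delta. \tag{4.1}$$

Consider the symmetric matrix $K(y,y')=\sigma^2\sum_{j=1}^JP_H^j(y,y')P_H^j(y',y)$ on $H$, and the vector $\psi=\sqrt\mu$. By reversibility,

$$\sum_{y,y'}\psi(y)K(y,y')\psi(y')=\sigma^2\sum_{j=1}^J\sum_v\sum_y\frac{(\mu(y)P_H^j(y,y+v))^2}{\sqrt{\mu(y)\mu(y+v)}},$$

where $y,y+v\in H$. Since $\sum_y\sqrt{\mu(y)\mu(y+v)}\le\mu(H)$, Cauchy–Schwarz shows that the innermost sum is at least $\mu(H)q_j(v)^2$. As $\sum_{y\in H}\psi(y)^2=\mu(H)$, (4.1) implies that $K$ has an eigenvalue at least $1+\delta$.

Taking traces, for each $i$ there is $y\in H$ with $K^{2i}(y,y)\ge(1+\delta)^{2i}/|H|$. For two independent walks $X,X'$,

$$\mathbb E[W_t(y)W_t(y')]=\mathrm E_{y,y'}\prod_{j=1}^t\big(1+\sigma^21_{X_j=X_j'}\big). \tag{4.2}$$

Expand the product with $y'=y$ and $t\ge2iJ$. Keep the terms with $2i$ meetings in $H$, at time gaps at most $J$, the last meeting being at $y$. A product of transition probabilities around a loop is unchanged by reversal, so these terms sum to at least $K^{2i}(y,y)$.

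Finally, $\mathbb EW_t(x)^2$ is nondecreasing in $t$. Following a geodesic from $x$ to $y$ gives $\mathbb EW_{t+r_0}(x)^2\ge(2d)^{-2r_0}\mathbb EW_t(y)^2$. Since $|H|\le(2r_0+1)^d$, the lemma follows. ∎

**Lemma 4.2.** *There is $\varepsilon\in(0,1/3]$ such that the following holds for all large $N$ and all $G\in\mathcal G$. If $\nu$ is a finitely supported probability vector with $|\nu|^2\ge1/N$, then for some integer $t\in[1,\log N]$,*

$$\mathbb E\sqrt{W_t(\nu)}\le\exp(-tN^{-1+\varepsilon}).$$

*Proof.* If $|\nu|^2\ge N^{-1/2}$, use (2.5). Otherwise take $t=\lfloor c'\log N\rfloor$, with $c'>0$ small, and $W=W_t(\nu)$.

By (4.2) the variables $W_t(x)$ have nonnegative covariances, so Lemma 4.1 gives $v\ge e^{ct}|\nu|^2$. Within each of the $(2t+1)^d$ residue classes modulo $2t+1$, they are independent. Also $\|W_t(x)-1\|_4\le2\|\xi\|_4^t$. So (2.4) and the triangle inequality give $v_4\le e^{Ct}|\nu|^4$.

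If $Cc'\le1/2$, then $v_4\le|\nu|^2\le v$. By (2.3),

$$1-\mathbb E\sqrt W\ge v/12\ge e^{ct}/(12N),$$

which is at least $tN^{-1+\varepsilon}$ for small $\varepsilon$ and large $N$. ∎

## 5. Exploring the cluster: proof of Theorem 1(a) and (c)

Partition $\mathbb Z^d$ into cubes of $s^d$ vertices, and let $Q(v)$ be the cube containing $v$. An edge is *in* a set if both its endpoints are. For each $v$, fix an event of probability at least $\rho$ that depends only on the edges in $Q(v)$. Call $v$ *marked* if this event occurs.

A *search* is a deterministic procedure that starts from fixed seed vertices, finds vertices one at a time, and examines an edge only after one of its endpoints has been found.

**Lemma 5.1.** *The probability that a search finds at least $k$ vertices, none of them marked, is at most $\exp(-\rho k/s^d)$.*

*Proof.* Let $v_1,v_2,\dots$ be the vertices that are found first in their respective cubes. When $v_i$ is found, the search has examined no edge in $Q(v_i)$. The marks of $v_1,\dots,v_{i-1}$ do not involve these edges either. Given all this information, $v_i$ is marked with probability at least $\rho$. Any $k$ vertices meet at least $k/s^d$ cubes. ∎

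**Pipes.** Let $\ell\ge2$ and $s=4\ell+3$. The *surface* of a cube consists of its vertices having a neighbour outside it. Its other vertices form its *interior*.

From $v$, move each extreme coordinate inward by one, reaching an interior vertex $x_0$ of $Q(v)$ in at most $d$ steps. Continue along a straight interior segment $x_0,x_1,\dots,x_{2\ell}$ in direction $e_1$ or $-e_1$; there is room in at least one of these directions. Mark $v$ if this whole path is open and all other edges at $x_1,\dots,x_{2\ell-1}$ are closed. We may take $\rho=e^{-C\ell}$.

Let $v\in\mathcal C$ be marked, and let $U$ be the vertex set of its path. The walk can go directly to $x_\ell$ and then stay strictly inside the segment. The principal eigenfunction $\sin(\pi j/2\ell)$ of the segment gives

$$\mathbb EW_T^U(v)\ge(2d)^{-d-\ell}\cos(\pi/2\ell)^T\ge(2d)^{-d-\ell}e^{-2T/\ell^2}.$$

Every probability vector on $U$ has $|\nu|^2\ge c/\ell$. So (2.5) and Lemma 2.2 give

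$$\mathbb E\sqrt{W_T^U(v)}\le\exp(-c\beta^2(T-1)/\ell).$$

Set

$$V=\log n,\qquad m=\lceil V^2\rceil,\qquad T=\lceil\tfrac18\ell^2\log V\rceil,\qquad q=V^{-1/2},\qquad\epsilon=V^{-2d-3}.$$

Fix $\ell=\lceil C/\beta^2\rceil$ with $C$ large enough. For large $n$, every marked vertex of $\mathcal C$ is then a $(T,q,\epsilon)$-trap. Note that $\ell$ does not depend on $n$.

**Isoperimetry.** Put $A=s^d/\rho\le e^{C/\beta^2}$ and $\Delta=2d(4m+1)^d$.

**Lemma 5.2.** *Almost surely, for all large $n$ and all $z\in B(0,n)$, every set $S\subset\mathcal C\cap B(z,2m)$ without marked vertices satisfies*

$$|S|\le A\big((d+2)\log n+|\partial S|\log(2\Delta)\big).$$

*Proof.* Fix $z$ and a set $\Gamma$ of $j\ge1$ oriented edges with tails in $B(z,2m)$. There are at most $\Delta^j$ such sets. Search from the tails of $\Gamma$ along open edges in $B(z,2m)$, never using an edge of $\Gamma$ in either direction. By Lemma 5.1, the probability of finding at least $A((d+2)\log n+j\log(2\Delta))$ vertices, none marked, is at most $n^{-d-2}(2\Delta)^{-j}$.

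Summing over $\Gamma$, $j$ and $z$ gives $O(n^{-2})$. So almost surely none of these events occurs for large $n$.

Now let $S$ be nonempty, and let $\Gamma$ be $\partial S$ oriented outward. The search cannot leave $S$. Since $\mathcal C$ is infinite and connected, every vertex of $S$ is joined within $S$ to a tail of $\Gamma$. The search therefore finds exactly $S$. ∎

**Proof of Theorem 1(a) and (c).** By Lemma 5.2, for large $n$, (3.1) holds for all $z\in\mathcal C\cap B(0,n)$, with

$$N=2d(d+2)AV,\qquad R=2dA\log(2\Delta).$$

Here $t+T=O((\log V)^3)$ and $m\Delta\epsilon=O(V^{-1})$, so (3.2) also holds.

Let $\nu$ be a probability vector on $\mathcal C\cap B(z,m)$. If $|\nu|^2\le1/(8N)$, Proposition 3.1 gives

$$\mathbb E\sqrt{W_{t+T}(\nu)}\le e^{-q/32}\le\exp\big(-(t+T)V^{-2/3}\big).$$

If $|\nu|^2>1/(8N)$, then (2.5) gives $\mathbb E\sqrt{W_1(\nu)}\le\exp(-c\beta^2/N)$. So Lemma 2.2 applies to $U=\mathcal C\cap B(z,m)$, with $t_*=o(m)$ and

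$$\lambda=c\beta^2/N\ge e^{-C/\beta^2}/\log n .$$

As $W_m(z)=W_m^U(z)$, we get $\mathbb E\sqrt{W_m(z)}\le e^{-\lambda m/2}$. Since $\lambda m/\log m\to\infty$, Lemma 2.1(ii) gives, for large $n$,

$$\mathbb E\sqrt{W_n}\le e^{-\lambda n/4},\qquad\text{and hence}\qquad\mathbb E\log W_n\le-\lambda n/2 .$$

With (2.2), this proves (a), and also the bound $\kappa_-\ge e^{-C/\beta^2}$ in (b).

If $\beta>\beta_2$, use Lemma 4.2 instead of (2.5) in the case $|\nu|^2>1/(8N)$. The same argument then works with $\lambda=(8N)^{-1+\varepsilon}\le V^{-2/3}$. Decreasing $\varepsilon$ to absorb constants proves (c). ∎

## 6. Pockets: proof of Theorem 1(b)

We first show that a pattern of probability at least $n^{-1/4}$ occurs close to the origin. This holds for all $d\ge2$.

**Lemma 6.1.** *Let $\mathcal A_n$ be a deterministic set of configurations of the edges in a cube of side $s_n$, in each of which all edges in the surface are open. Suppose that $s_n\le\log n$ and $\mathbb Q(\mathcal A_n)\ge n^{-1/4}$ for large $n$. Then $\mathbb Q_0$-almost surely, for large $n$, there is a cube carrying a translate of a configuration in $\mathcal A_n$, such that every vertex $x$ of the cube joined to its surface lies in $\mathcal C$ and has $d_{\mathcal C}(0,x)\le\sqrt n$.*

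*Proof.* Mark $v$ if $Q(v)$ carries such a configuration. Run breadth-first search from $0$ until $\lceil n^{1/3}\rceil$ vertices have been found. By Lemma 5.1 and Borel–Cantelli, on $\{0\in\mathcal C\}$ one of them is marked for all large $n$. This vertex lies in $\mathcal C$, so it is joined to the surface of its cube. The surface is connected, and $\lceil n^{1/3}\rceil+s_n^d\le\sqrt n$. ∎

Let $T\ge2$ be an integer. A finite set $H\subset G$ is an *$(A,T)$-pocket* if $|H|\ge T$, $|\partial H|=1$, and

$$\phi(x)^2\le A\big(\mathcal E(\phi)+T^{-1}\|\phi\|_\mu^2\big)\qquad\text{for all }x\in H,\ \phi\in\ell^2(\mu). \tag{6.1}$$

**Lemma 6.2.** *If $H$ is an $(A,T)$-pocket and $4de^3A\sigma^2\le1$, then for every $n$ there is $x\in H$ with $\mathbb E\log W_n^H(x)\ge-C(1+n/T)$.*

*Proof.* For $x\in H$, let $g=(1+T^{-1}-P)^{-1}1_x/\mu(x)$. Then $g(x)=\mathcal E(g)+T^{-1}\|g\|_\mu^2$, so (6.1) gives $g(x)\le A$. Expanding the resolvent and using reversibility,

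$$\sum_{j=1}^T\sum_yP^j(x,y)^2\le2d\sum_{j=1}^T\frac{P^{2j}(x,x)}{\mu(x)}\le2de^3g(x)\le\frac1{2\sigma^2}.$$

By Cauchy–Schwarz, two independent walks started anywhere in $H$ meet at most $1/(2\sigma^2)$ times on average during $[1,T]$. As in Khas'minskii's lemma, expanding the product and using the Markov property gives

$$\mathrm E_{x,x'}\prod_{j=1}^T\big(1+\sigma^21_{X_j=X_j'\in H}\big)\le\sum_{k\ge0}2^{-k}=2,\qquad x,x'\in H.$$

Hence $\mathbb EW_n^H(x)^2\le2^{1+n/T}$ for every $x\in H$.

Next, $\mathcal E(1_H)=1$ and $\mu(H)\ge T$. Applying (2.1) with the even $k\in\{n,n+1\}$ shows that some $x\in H$ has $\mathbb EW_n^H(x)\ge(1-1/T)^{n+1}$. For $W=W_n^H(x)$, Hölder's inequality gives

$$\mathbb E\sqrt W\ge(\mathbb EW)^{3/2}(\mathbb EW^2)^{-1/2}\ge e^{-C(1+n/T)}.$$

Now apply Proposition 2.3. ∎

For the rest of this section, $d\ge3$. Every function $f$ on the grid $\{0,\dots,M\}^d$ satisfies

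$$f(z)^2\le C_d\Big(\sum_{y\sim y'}(f(y)-f(y'))^2+M^{-d}\sum_yf(y)^2\Big). \tag{6.2}$$

To see this, take nested subcubes containing $z$, of sides $\min(2^i,M+1)$, $i\ge0$. By the Poincaré inequality, the averages of $f$ over consecutive subcubes differ by at most $C2^{i(1-d/2)}$ times the square root of the first sum. These factors are summable, and the last average is controlled by the second sum.

**Full pockets.** Open all edges in $\{0,\dots,M\}^d$ and all edges in the surface of $\{-1,\dots,M+1\}^d$. Open exactly one edge between these two sets. By (6.2), the inner cube is a $(C_d,M^d)$-pocket.

This configuration has probability at least $n^{-1/4}$ if $M=\lfloor c(\log n)^{1/d}\rfloor$ with $c$ small. Choose $\beta_0\in(0,1]$ such that $4de^3C_d\sigma^2\le1$ for $\beta\le\beta_0$. This choice does not involve $p$. Lemmas 6.1, 6.2 and 2.1(iii) give

$$\mathbb E\log W_n\ge-Cn/M^d-C\sqrt n. \tag{6.3}$$

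So $\kappa_+<\infty$ for $\beta\le\beta_0$.

To obtain the dependence on $\beta$, we use larger pockets that resemble typical percolation.

**Lemma 6.3.** *For all large $\ell$ and all $M\ge2$, there is a set $\mathcal A$ of configurations in a cube of side at most $3\ell M$, with*

$$\mathbb Q(\mathcal A)\ge\exp\big(-e^{-c\ell}M^d-C(\ell M)^{d-1}\big).$$

*In each of them the surface is open, and the interior contains a connected $(C\ell,M^d)$-pocket joined to the surface.*

*Proof.* We use three standard estimates for $p>p_c(d)$.

- The cluster of $0$ is finite with diameter at least $r$ with probability at most $Ce^{-cr}$ [G, Theorems 8.18 and 8.21].
- $\mathbb Q(\mathcal C\cap B(0,r)=\emptyset)\le Ce^{-cr}$. This follows from percolation in slabs [G, Theorem 7.2], since the box meets order $r$ disjoint slabs.
- The probability that $0$ and $y$ are connected, but by no open path of length at most $C|y|_1$, is at most $Ce^{-c|y|_1}$ [AP, Theorem 1.1].

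*Good sites.* Call a vertex *long* if its cluster has $\ell^\infty$ diameter at least $\ell$. Call $z$ *good* if $B(z,\ell)$ contains a long vertex, and any two long vertices of $B(z,4\ell)$ are joined by an open path of length at most $C_0\ell$.

For a suitable $C_0$, the site $z$ is good with probability at least $1-Ce^{-c\ell}$. Indeed, outside an event of probability $Ce^{-c\ell}$, all long vertices of $B(z,4\ell)$ lie in $\mathcal C$, and $\mathcal C$ meets both $B(z,\ell)$ and $B(z+6\ell e_1,\ell)$. The third estimate and a union bound then connect the long vertices through a vertex of the latter box.

Goodness of $z$ depends only on edges within distance $C\ell$ of $z$. So for $z$ in the grid $\mathcal Z=3\ell\{0,\dots,M\}^d$, these events have a dependency graph whose degree is at most a constant $D$ independent of $\ell$. The Lovász local lemma [AS, Lemma 5.1.1] says that if each bad event has probability at most $u(1-u)^D$, then none occurs with probability at least $(1-u)^{|\mathcal Z|}$. For large $\ell$ this gives

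$$\mathbb Q(\text{every }z\in\mathcal Z\text{ is good})\ge\exp(-e^{-c\ell}M^d).$$

*Modification.* Take a configuration in this event; "long" will always refer to it. Let $B=[\ell,3\ell M-\ell]^d\cap\mathbb Z^d$, let $\Sigma$ be its surface, and let $Q$ be $B$ enlarged by one layer. Make the following changes.

- Open all edges in $\Sigma$ and in the surface of $Q$.
- Close every edge from $\Sigma$ to an interior vertex of $B$ that is not long.
- Make exactly one edge between $B$ and $Q\setminus B$ open.

Let $\mathcal A$ be the set of configurations in $Q$ obtained in this way. All changes lie in a fixed set of at most $C(\ell M)^{d-1}$ edges. Resampling these edges gives the stated bound on $\mathbb Q(\mathcal A)$.

*The pocket.* Let $H$ consist of $\Sigma$ and the long vertices of $B$. After the modification, exactly one open edge leaves $H$.

Let $\Pi$ be the coordinatewise projection onto $B$. It fixes the edges in $B$, and maps any other edge to a vertex or an edge in $\Sigma$. It therefore maps an originally open path between long vertices to an open path in $H$ of no greater length.

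For $z\in\mathcal Z$, choose a long vertex $y_z\in B(z,\ell)$ and put $w_z=\Pi(y_z)\in B(z,\ell)$. These vertices are distinct, so $|H|\ge M^d$. If $z,z'$ are neighbours in $\mathcal Z$, then $w_z$ and $w_{z'}$ are joined by a simple path in $H$ of length at most $C_0\ell$. Each edge lies on at most $C$ of these paths.

Every $x\in H$ is joined in $H$ to some $w_z$ by a path of length at most $C\ell$. For long $x$ this follows from goodness. If $x$ lies on a face of $B$, take the nearest $z$ on the corresponding face of $\mathcal Z$. Then $w_z$ lies on the same fully open face as $x$.

Apply (6.2) to $f(z)=\phi(w_z)$, and use Cauchy–Schwarz along these paths. This gives (6.1) with $A=C\ell$ and $T=M^d$. ∎

For small $\beta$, take $\ell=\lfloor c'/\beta^2\rfloor$, with $c'$ small enough that Lemma 6.2 applies to these pockets. Take

$$M=\big\lfloor(\tfrac18e^{c\ell}\log n)^{1/d}\big\rfloor,$$

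with $c$ as in Lemma 6.3. Then $\mathbb Q(\mathcal A)\ge n^{-1/4}$ for large $n$, so (6.3) holds with this $M$. Thus $\kappa_+\le Ce^{-c\ell}\le e^{-c''/\beta^2}$, which completes the proof of Theorem 1. ∎

## 7. The free energy: proof of Theorem 2

Let $G_n\in\mathcal G_0$ and integers $r_n\le c(\log n)^{1/d}$ be deterministic, with $c$ small. Prescribe the edges touching $B(0,r_n)$ to agree with $G_n$, and open the surface of $B(0,r_n+1)$. This pattern has probability at least $n^{-1/4}$ for large $n$. Its centre is joined to the surface because $G_n$ is infinite and connected. By Lemmas 6.1 and 2.1(iii), almost surely for large $n$,

$$\mathbb E\log W_n\ge\mathbb E\log W_n^{B(0,r_n)}(0)-C\sqrt n, \tag{7.1}$$

where the left side is computed on $\mathcal C$ and the right side on $G_n$.

### Proof of (a)

Let $m$ be large and $\theta=m^{-1/2}$. Jensen's inequality and Lemma 2.1(i), (ii) give

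$$\limsup_n\frac{F_n}n\le\frac{F_m+C\sqrt m\log m}m .$$

Since $-\Lambda(\beta)\le F_m/m\le0$, the limit $F(\beta)$ exists and is finite. On $\mathcal C$ we have $\mathbb E\log W_n\le F_n$.

Conversely, let $G$ attain $F_m$. On $G$, Jensen's inequality and Lemma 2.1(i) give

$$e^{\theta F_m}\le\sum_y\mathbb EW_m(0,y)^\theta\le C(2m+1)^d\exp\big(\theta\max_y\mathbb E\log W_m(0,y)\big).$$

So some $y$ has $\mathbb E\log W_m(0,y)\ge F_m-C\sqrt m\log m$. Apply Lemma 2.1(iv) with $U=B(0,m)$, and (7.1) with $G_n=G$ and $r_n=m$. On $\mathcal C$ we obtain

$$\liminf_n\frac1n\mathbb E\log W_n\ge\frac{F_m-C\sqrt m\log m}m .$$

Letting $m\to\infty$ and using (2.2) proves the convergence.

Applying this to all rational $\beta$ identifies $\bar\beta_c$ with $\inf\{\beta:F(\beta)<0\}$, which does not involve $p$. Since $\mathbb Z^d\in\mathcal G_0$, we have $F(\beta)=0$ for $\beta<\beta_c(\mathbb Z^d)$. Finally, $F+\Lambda$ is a limit of convex functions, so $F$ is continuous on $(0,\infty)$. Hence $F(\beta)=0$ if and only if $\beta\le\bar\beta_c$. ∎

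### Proof of (b)

**Lemma 7.1.** *There is $C_1$ such that the following holds for all large even $L$, all $G\in\mathcal G$ and all $x\in G$. For some $y$ with $d_G(x,y)\le C_1L^2$, the walk from $y$ stays in $B(y,4L)$ for $L^3$ steps with probability at least $e^{-C_1L}$.*

*Proof.* Put $\chi(y)=e^{-d_G(x,y)/L}$. Choose $z\in\mathbb Z^d$ maximizing

$$I(z)=\sum_{y\in G\cap B(z,L)}\mu(y)\chi(y)^2.$$

The function $\phi(y)=\chi(y)(2-|y-z|_\infty/L)_+$ is supported in $U=G\cap B(z,2L)$, and $\|\phi\|_\mu^2\ge I(z)\ge1$.

Along an edge at $y$, $\phi$ changes by at most $C\chi(y)/L$. The box $B(z,3L)$ is covered by $3^d$ boxes of radius $L$, so maximality gives $\mathcal E(\phi)\le CI(z)/L^2$. By (2.1), with $T=L^3$,

$$e^{-CL}\le\langle\phi,P_U^T\phi\rangle_\mu\le4\mu(U)\max_{y\in U}\chi(y)\,P_U^T1_U(y).$$

Thus $\chi(y)P_U^T1_U(y)\ge e^{-C_1L}$ for some $y\in U$. Both factors are at most $1$, so each is at least $e^{-C_1L}$. Finally, $U\subset B(y,4L)$. ∎

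Assume $F(\beta)=0$. For large even $L$, put $T=L^3$, $q=e^{-C_1L}$ and $\epsilon=q^{2d+4}$. We claim that some $G\in\mathcal G_0$ satisfies

$$\mathbb E\sqrt{W_T^{B(0,4L)}(0)}>\epsilon. \tag{7.2}$$

Suppose not. By translation invariance and Lemma 7.1, every vertex of every $G\in\mathcal G$ is within graph distance $C_1L^2$ of a $(T,q,\epsilon)$-trap. If a finite set $S$ contains no trap, each of its vertices is therefore within that distance of the inner endpoint of an edge of $\partial S$. So (3.1) holds with $N=1/8$ and $R=2d(2C_1L^2+1)^d$.

Take $m=\lceil q^{-2}\rceil$. Then $t+T\le L^C$ and $m\Delta\epsilon\le Cq^2$, so (3.2) holds. The condition $|\nu|^2\le1/(8N)=1$ is automatic. Proposition 3.1 and Lemma 2.2 give, for all $G\in\mathcal G$ and $z\in G$,

$$\mathbb E\sqrt{W_m(z)}\le\exp\Big(-\frac{q(m-t-T)}{32(t+T)}\Big)\le\exp(-q^{-1/2})\le\tfrac12(2m+1)^{-d}.$$

By Lemma 2.1(ii), $F(\beta)<0$. This contradiction proves (7.2).

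On the graph in (7.2), subadditivity of the square root gives a vertex $y$ with

$$\mathbb E\sqrt{W_T^{B(0,4L)}(0,y)}\ge\epsilon(8L+1)^{-d}.$$

Proposition 2.3 gives $\mathbb E\log W_T^{B(0,4L)}(0,y)\ge-CL$. By Lemma 2.1(iv),

$$\mathbb E\log W_n^{B(0,4L)}(0)\ge-C(n/L^2+L)\qquad\text{for all }n.$$

Take $L=2\lfloor c(\log n)^{1/d}\rfloor$ with $c$ small. Then (7.1) and (2.2) prove (b). ∎

### Proof of (c)

Let $d=2$ and $\beta>0=\beta_2$. If $F(\beta)=0$, part (b) gives $\log W_n\ge-Cn/\log n$ for large $n$, contradicting Theorem 1(c). So $F(\beta)<0$. Uniformity over $\mathcal G_0$ follows from the definition of $F$. ∎
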